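# Ergodic cocycles in hyperbolic spaces without independence or moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Bars proved that an ergodic cocycle in a countable non-elementary group of isometries of a hyperbolic space converges to the boundary if its asymptotic past and future are independent. He also proved that its drift is positive if it is moreover integrable. We prove convergence and linear escape for every ergodic cocycle of isometries that is not tight and whose past and future do not both determine the same equivariant set of one or two boundary points. No moment condition is needed. We also show, with no condition on the dependence, that an integrable ergodic cocycle converges to the boundary if and only if it is transient. The main step answers a question of Bowen on parabolic equivalence relations.

## 1. Introduction

### 1.1. Setting

Let $(X,d)$ be a separable Gromov hyperbolic metric space with base point $o$. It need not be proper or geodesic. Let $T$ be an ergodic invertible measure-preserving transformation of a standard probability space $(\Omega,\mathbb P)$. Let $g:\Omega\to\operatorname{Isom}(X)$ be such that $\omega\mapsto g(\omega)x$ is measurable for every $x$. For $n\in\mathbb Z$ put
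$$g_n=g\circ T^n,\qquad Z_0=\mathrm{id},\qquad Z_{n+1}=Z_ng_n,\qquad x_n=Z_no .$$
Up to replacing $T$ by $T^{-1}$, this is the backward cocycle of [LB]. If $g$ takes values in a countable group $G$, separability is unnecessary, since $X$ can be replaced by $Go$. A group is *non-elementary* if it contains two loxodromic elements with disjoint pairs of fixed points.

The cocycle is called

- *integrable* if $\mathbb E\,d(o,x_1)<\infty$, in which case its *drift* is $\lim d(o,x_n)/n$;
- *tight* if $\sup_n\mathbb P(d(o,x_n)>R)\to0$ as $R\to\infty$;
- *transient* if $d(o,x_n)\to\infty$ almost surely as $|n|\to\infty$;
- *axial* if almost surely $x_n$ converges, as $n\to\pm\infty$, to two distinct points $\xi^\pm\in\partial X$.

The *past* and the *future* are the completed $\sigma$-algebras $\mathcal F^-=\sigma(g_n:n<0)$ and $\mathcal F^+=\sigma(g_n:n\ge0)$. A map $\phi$ on $\Omega$ is *equivariant* if $\phi(\omega)=g(\omega)\phi(T\omega)$ almost surely.

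A *marker* is a measurable equivariant map $\omega\mapsto A(\omega)$, where $A(\omega)\subset\partial X$ has one or two points. It is *shared* if it is both $\mathcal F^-$-measurable and $\mathcal F^+$-measurable.

### 1.2. Previous results

For independent increments generating a non-elementary semigroup, convergence and linear escape hold without moment conditions (Kaimanovich [K1], Maher–Tiozzo [MT], Gouëzel [Go]).

For dependent increments in general hyperbolic spaces, the best result I know is due to Le Bars [LB, Theorems 1.1 and 1.4]. He considers a countable non-elementary group acting on an almost geodesic hyperbolic space. He assumes the *asymptotic past and future independence* (apafi) condition of Bader and Furman [BF], recalled in Section 6. He concludes that $x_n$ converges to the boundary, and that the drift is positive if the cocycle is integrable. He also proves analogues for Hadamard spaces.

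Three other lines of work are relevant.

- Integrability together with positive drift implies convergence [K1, KM]. With zero drift, convergence is known in special cases, such as centred random walks on the affine group [Br].
- For integrable matrix cocycles, Ledrappier [Le] extended work of Kotani and Simon. He showed that equality of the extremal exponents forces an invariant family of measures determined by both past and future. This *invariance principle* (see also [AV]) is the model for Theorem A. Its usual proof uses entropy, finite dimension and integrability.
- Amenable equivalence relations acting properly on hyperbolic spaces preserve a set of one or two boundary points (Adams [Ad], Kaimanovich [K2], Bowen [Bo]). In the two-point case, Bowen showed under a compactness assumption that this set is the whole limit set. He left the one-point case open.

### 1.3. New results

**Theorem A.** *If the cocycle is not tight and has no shared marker, then it is axial.*

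**Theorem B.** *Suppose the cocycle is transient. Then almost surely $\{x_n\}$ is relatively compact in $X\cup\partial X$, and the sets $\Lambda^\pm$ of its accumulation points as $n\to\pm\infty$ satisfy*
$$|\Lambda^-\cup\Lambda^+|\le2 .$$
*If the cocycle is also integrable, then $|\Lambda^-|=|\Lambda^+|=1$.*

*Consequently, an integrable cocycle converges almost surely to a point of $\partial X$ if and only if $d(o,x_n)\to\infty$ almost surely.*

**Theorem C.** *If the cocycle is axial, there is a constant $\lambda\in(0,\infty]$ such that, as $n\to+\infty$ and as $n\to-\infty$,*
$$\liminf\frac{d(o,x_n)}{|n|}=\lambda\ \text{ almost surely},\qquad \frac{d(o,x_n)}{|n|}\to\lambda\ \text{ in probability}.$$
*An integrable cocycle has positive drift if and only if it is axial.*

**Corollary D.** *The cocycle is axial, and hence escapes linearly, in each of the following cases.*

**(a)** *It takes values in a countable non-elementary group and satisfies apafi.*

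**(b)** *The increments lie in a countable set $S$ that generates a non-elementary group, the semigroup generated by $S$ has an unbounded orbit, and the process has finite energy:*
$$\mathbb P(g_0=s\mid g_k,\ k\ne0)>0\quad\text{almost surely, for every }s\in S .$$

**(c)** *The $\sigma$-algebra $\mathcal F^-\cap\mathcal F^+$ is trivial, the cocycle is not tight, and no set of one or two boundary points is preserved by almost every $g(\omega)$.*

Case (a) recovers Le Bars's convergence theorem by a different proof, and removes the moment condition from his drift theorem. Case (b) involves no mixing. For example, any ergodic $S$-valued process has finite energy once each letter is resampled independently, with arbitrarily small probability, from a law of full support. Example 1 in Section 7 shows that (b) can hold when apafi fails, so Theorem A is strictly more general.

**Corollary E.** *Let a countable group $G$ act isometrically on a separable complete CAT(0) space $Y$, with two independent contracting elements. Suppose a $G$-valued ergodic cocycle either satisfies apafi, or has finite energy on a set $S$ whose semigroup contains these two elements. Then, for $y\in Y$, almost surely $Z_ny$ converges to a point of the visual boundary and $\liminf_{n\to\infty} d(y,Z_ny)/n>0$.*

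The last result answers the question left open in the introduction of [Bo], whose terminology we use.

**Corollary F.** *Let an aperiodic probability-measure-preserving countable equivalence relation act isometrically on a separable bundle of $\delta$-hyperbolic spaces. Suppose there is a metrically proper Borel section: every ball contains finitely many orbit points, counted with multiplicity. Suppose the relation is parabolic: it has a unique invariant field of boundary probability measures, and this is a field of Dirac masses $\delta_\xi$. Then almost every orbit has limit set $\{\xi\}$.*

## 2. Preliminaries

### 2.1. Geometry

The Gromov product $(x|y)_z=\frac12(d(x,z)+d(y,z)-d(x,y))$ satisfies $(y|z)_x+(x|z)_y=d(x,y)$. Extend it to $\overline X=X\cup\partial X$ by taking the infimum of the lower limits over approximating sequences. We use the following standard facts [Vä, §5], [DSU, Chapter 3].

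The space $\overline X$ is separable and metrizable, and $z_k\to\xi\in\partial X$ exactly when $(z_k|\xi)_o\to\infty$. The extended product is Borel, isometry-invariant and $1$-Lipschitz in the base point. It is finite on distinct boundary points.

Fix $\delta>0$ large enough that, for $u,v,w\in\overline X$, $x,y\in X$ and $\xi\in\partial X$,
$$(u|v)_x\ge\min\{(u|w)_x,(w|v)_x\}-\delta, \tag{1}$$
$$\big|(y|\xi)_x+(x|\xi)_y-d(x,y)\big|\le\delta, \tag{2}$$
and every limit point of $(y|z_k)_x$ is within $\delta$ of $(y|\xi)_x$ whenever $z_k\to\xi$.

For some $\varepsilon>0$ there is a symmetric function $\rho$ on $\overline X\times\overline X$ that satisfies the triangle inequality and
$$\tfrac12e^{-\varepsilon(u|v)_o}\le\rho(u,v)\le e^{-\varepsilon(u|v)_o}. \tag{3}$$
On $\partial X$ it is a complete compatible metric. Let $\mathcal K$ be the Polish space of subsets of $\partial X$ with one or two points, with the Hausdorff metric $\rho_H$. By (3), an isometry $\gamma$ acts on $\mathcal K$ with Lipschitz constant at most $2e^{\varepsilon d(o,\gamma o)}$.

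For $\xi\ne\eta$ in $\partial X$, define the signed progress from $\eta$ towards $\xi$ by
$$\sigma(x,y)=\tfrac12\big[(y|\xi)_x-(y|\eta)_x-(x|\xi)_y+(x|\eta)_y\big].$$
It changes sign when $x,y$ are exchanged, and also when $\xi,\eta$ are exchanged. With $c=9\delta$, we have
$$\big|\sigma(x,y)-(y|\xi)_x+(y|\eta)_x\big|\le\delta, \tag{4}$$
$$|\sigma(x,z)-\sigma(x,y)-\sigma(y,z)|\le c, \tag{5}$$
$$|\sigma(x,y)|\le d(x,y)\le|\sigma(x,y)|+(\xi|\eta)_x+(\xi|\eta)_y+c. \tag{6}$$

Inequality (4) follows from (2). For $u,v\in X$, the quantity $(y|u)_x-(y|v)_x$ is exactly additive in $(x,y)$. Letting $u\to\xi$ and $v\to\eta$ gives (5).

The first inequality in (6) holds because all four products defining $\sigma$ lie in $[0,d(x,y)]$. For the second, assume by symmetry that $p=(y|\xi)_x\ge p'=(y|\eta)_x$. Then add the inequalities
$$(\xi|\eta)_x\ge p'-\delta,\qquad(\xi|\eta)_y\ge d(x,y)-p-2\delta,\qquad|\sigma(x,y)|\ge p-p'-\delta .$$

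### 2.2. Mass transport and recurrence

If a countable Borel equivalence relation $\sim$ preserves $\mathbb P$ and $F\ge0$ is Borel, then
$$\int\sum_{j\sim i}F(i,j)\,d\mathbb P(i)=\int\sum_{j\sim i}F(j,i)\,d\mathbb P(i).$$
This is the *mass transport principle*: the expected mass sent equals the expected mass received.

Call an array $F_\omega(i,j)$, $i,j\in\mathbb Z$, *stationary* if $F_{T\omega}(i,j)=F_\omega(i+1,j+1)$. For nonnegative stationary arrays we have likewise $\mathbb E\sum_nF(0,n)=\mathbb E\sum_nF(n,0)$. For $B\subset\Omega$, write $I_B(\omega)=\{n:T^n\omega\in B\}$.

*Time reversal* replaces $(T,g)$ by $(T^{-1},g_{-1}^{-1})$. It replaces $x_n$ by $x_{-n}$, exchanges $\mathcal F^+$ and $\mathcal F^-$, and preserves markers. Note also that $d(o,x_n)$ and $d(o,x_{-n})$ have the same law.

**Lemma 1.** *Let $D$ be a stationary array that is a pseudometric on $\mathbb Z$. Either $D(0,n)\to\infty$ almost surely as $|n|\to\infty$, or for every set $B$ of positive measure,*
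$$\liminf_{n\to+\infty,\ n\in I_B}D(0,n)<\infty\quad\text{and}\quad\liminf_{n\to-\infty,\ n\in I_B}D(0,n)<\infty\quad\text{almost surely.}$$

*Proof.* The event that some $D$-ball is infinite is invariant. If it is null, the first alternative holds. Otherwise it has full measure. Shrinking $B$, we may then assume that $\{j:D(0,j)\le R\}$ is infinite on $B$, for some fixed $R$.

Fix $k\ge1$. Let $W$ be the set of $\omega\in B$ for which no $n\in I_B$ with $n\ge k$ satisfies $D(0,n)\le2R$. Let each $j\in\mathbb Z$ send unit mass to each $i\in I_W$ with $D(i,j)\le R$. Two recipients of the same $j$ differ by less than $k$, so $j$ sends at most $k$. On $W$, the index $0$ receives infinite mass. Hence $\mathbb P(W)=0$.

Since $k$ is arbitrary, the first lower limit is at most $2R$ almost everywhere on $B$. Its finiteness is an invariant event, so it is almost surely finite. The second is symmetric. ∎

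In particular, the cocycle is transient as soon as $d(o,x_n)\to\infty$ almost surely in one time direction.

### 2.3. Existence of markers

The next proposition adapts the argument of [Ad, K2]. Horofunctions replace properness, as in [MT, BCFS].

**Proposition 2.** *A cocycle that is not tight has a marker.*

*Proof.* **A criterion for tightness.** Let $\operatorname{Isom}(X)$ act measurably on a Borel space $V$. Let $F:V\times X\to[0,\infty)$ be invariant and Borel, with each $F(v,\cdot)$ continuous and having bounded sublevel sets. We claim that the skew product
$$(\omega,v)\mapsto(T\omega,g(\omega)^{-1}v)$$
preserves no nonzero finite measure $m$ whose marginal on $\Omega$ is absolutely continuous with respect to $\mathbb P$.

Suppose it does. By ergodicity we may normalise $m$ so that its marginal is $\mathbb P$. Under $m$, the variable $F(v,x_n)=F(Z_n^{-1}v,o)$ has the law of $F(v,o)$. Given $\tau>0$, choose $r$ with $m(F(v,o)\ge r)<\tau$. Then choose $R$ such that $\{x:F(v,x)<r\}$ lies in the $R$-ball about $o$, outside a set of $m$-measure $\tau$. We get $\mathbb P(d(o,x_n)>R)\le2\tau$ for all $n$. So the cocycle is tight, a contradiction.

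**An equivariant measure on the boundary.** Let $\mathcal H$ be the pointwise closure of the functions $d(\cdot,z)-d(o,z)$, $z\in X$. It is compact and metrizable, and isometries act on it by the homeomorphisms $(\gamma h)(x)=h(\gamma^{-1}x)-h(\gamma^{-1}o)$. By the Krylov–Bogolyubov theorem for random homeomorphisms of a compact metric space [Ar, §1.5], the skew product on $\Omega\times\mathcal H$ preserves a probability measure $m$ with marginal $\mathbb P$.

Put $p_h(x)=\frac12(d(o,x)-h(x))$. Passing to the limit in (1) gives
$$(x|y)_o\ge\min\{p_h(x),p_h(y)\}-\delta .$$
Also $|p_{\gamma h}(\gamma x)-p_h(x)|\le d(o,\gamma o)$. So $\mathcal H_0=\{h:\sup p_h<\infty\}$ is an invariant Borel set. On $\mathcal H_0$, the function $F(h,x)=h(x)-\inf h$ is invariant and has bounded sublevel sets. The criterion gives $m(\Omega\times\mathcal H_0)=0$.

For $h\notin\mathcal H_0$, all sequences with $p_h(y_k)\to\infty$ converge to one point $\pi(h)\in\partial X$. The map $\pi$ commutes with isometries. It is Borel, because $y_k$ can be taken to be the first term of a fixed dense sequence with $p_h(y_k)>k$. Pushing $m$ forward by $\pi$ and disintegrating, we obtain an equivariant family of probability measures $\nu_\omega$ on $\partial X$.

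**At most two points.** On triples of distinct boundary points, put
$$F(\zeta,x)=\sum_{k<l}(\zeta_k|\zeta_l)_x .$$
Suppose $F(\zeta,x)<r$ and $F(\zeta,y)<r$. By (2), for each $k$ one of $(y|\zeta_k)_x$ and $(x|\zeta_k)_y$ is at least $(d(x,y)-\delta)/2$. The same alternative holds for two of the three indices, so (1) gives $d(x,y)<2r+3\delta$.

The criterion therefore applies to the restriction of $d\mathbb P(\omega)\,d\nu_\omega^{\otimes3}$ to distinct triples, and this restriction vanishes. So $\operatorname{supp}\nu_\omega$ has at most two points and is a marker. ∎

## 3. Transient cocycles

The next proposition is the main step. One should read $a(i,k)$ as $(i|\xi)_k$, which is roughly the distance from $k$ to the ray from $i$ to an invariant boundary point $\xi$. The proposition says that if infinitely many such rays pass near one point, then there is a second invariant boundary point.

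The proof is a coarse version of familiar mass transport arguments about ends of trees [BLPS]. For bounded-degree hyperbolic graphs, Hutchcroft's "magic lemma" [Hu] is a finitary statement in a similar spirit.

**Proposition 3.** *Let $\mathcal R$ be a countable Borel equivalence relation preserving a standard probability measure $\mathbb P$. Let $d,a:\mathcal R\to[0,\infty)$ be Borel. Assume that on each class $d$ is a pseudometric with finite balls, and that*
$$a(i,k)+a(k,i)\ge d(i,k)-\delta, \tag{A1}$$
$$a(i,k)\ge\min\{(i|j)_k,\ a(j,k)\}-\delta. \tag{A2}$$
*Suppose that, for some $R\geq 0$, the set*
$$B_0=\{k:\ a(j,k)\le R\text{ for infinitely many }j\sim k\}$$
*has positive measure. Then there are a Borel set $B$ of positive measure and a Borel bijection $q:B\to B$, whose orbits are the classes of $\mathcal R|_B$, such that for all $i\in B$,*
$$\sup_{m\ge1}a(q^{-m}i,i)<\infty,\qquad\lim_{l,m\to\infty}(q^{-l}i\,|\,q^{-m}i)_i=\infty .$$

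*Proof.* Put $M=100(R+\delta)$. We first choose $B\subset B_0$ of positive measure such that distinct equivalent points of $B$ are at distance at least $M$.

To do so, fix a countable algebra of Borel sets that separates points. Since balls are finite, each $k\in B_0$ lies in a member $U$ of the algebra that contains no other point within distance $M$ of $k$. Some single $U$ works for a set of $k$ of positive measure. Take this set as $B$.

For $0\le r\le R+4\delta$, write
$$i\prec_rk\quad\text{if}\quad k\in B,\quad d(i,k)\ge M,\quad a(i,k)\le r .$$
Throughout, $r+2\delta<M/10$.

**Step 1: chains are almost straight.** Suppose that $a(i,j)\le r+\delta$, $a(j,k)\le r+\delta$ and $d(j,k)\ge M$. We claim that
$$(i|k)_j\le r+2\delta,\qquad a(i,k)\le a(j,k)+\delta. \tag{7}$$
By (A1), $a(k,j)>r+2\delta$. So the inequality $a(i,j)\ge\min\{(i|k)_j,a(k,j)\}-\delta$ gives the first bound. Then
$$(i|j)_k=d(j,k)-(i|k)_j>r+2\delta\ge a(j,k)+\delta .$$
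So the inequality $a(j,k)\ge\min\{(i|j)_k,a(i,k)\}-\delta$ gives the second bound.

It follows that every chain $j_0\prec_rj_1\prec_r\dots\prec_rj_m$ with $m\ge1$ satisfies
$$a(j_0,j_m)\le r+\delta,\qquad d(j_0,j_m)\ge\frac{(m+1)M}2,\qquad(j_0|j_m)_{j_l}\le r+2\delta\quad(0\le l\le m). \tag{8}$$
The first two bounds follow by induction, applying (7) to $(j_0,j_{m-1},j_m)$. The third is trivial for $l=0,m$. For other $l$ it follows by applying (7) to $(j_0,j_l,j_m)$.

**Step 2: a greedy path skips nothing.** Let $r\in\{R+\delta,R+4\delta\}$. If some $k$ satisfies $j\prec_rk$, let $q_r(j)$ be such a $k$ closest to $j$. Ties are broken by a fixed Borel linear order. We claim that
$$j\prec_{r-\delta}k\quad\Longrightarrow\quad k=q_r^m(j)\ \text{ for some }m\ge1. \tag{9}$$

Suppose that $j_l=q_r^l(j)$ is defined for $0\le l\le m$ and that $j_m\prec_rk$. This holds for $m=0$. Then $j_{m+1}$ is defined, and by its minimality and (8),
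$$d(j,j_{m+1})\le d(j,j_m)+d(j_m,k)\le d(j,k)+2(r+2\delta).$$
If $j_{m+1}\ne k$, then $d(j_{m+1},k)\ge M$, and hence
$$(j|j_{m+1})_k\ge M/2-(r+2\delta)>r .$$
Since $a(j,k)\le r-\delta$, (A2) gives $a(j_{m+1},k)\le r$. Thus $j_{m+1}\prec_rk$.

By the distance bound in (8), applied to the chain $j_0\prec_r\dots\prec_r j_m\prec_r k$, this cannot continue forever. This proves (9).

**Step 3: $q_r$ permutes $B$.** Let each $j$ in the domain of $q_r$ send unit mass to $q_r(j)$. By mass transport, $q_r^{-1}(k)$ is finite for almost every $k$.

Each $k\in B$ has infinitely many $j$ with $j\prec_Rk$, because $B\subset B_0$ and balls are finite. By (9), almost every $k\in B$ therefore equals $q_r^m(j)$ for some $j$ and some $m\ge2$. In particular $k$ has a preimage in $B$. On the other hand, mass transport within $B$ gives
$$\int_B\#\big(q_r^{-1}(k)\cap B\big)\,d\mathbb P(k)=\mathbb P(B\cap\operatorname{dom}q_r)\le\mathbb P(B).$$
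So the integrand equals $1$ almost everywhere, and $q_r$ is defined almost everywhere on $B$. After removing a saturated null set, $q_r$ is a bijection of $B$ for both values of $r$.

**Step 4: there is one orbit in each class.** Let $q=q_{R+4\delta}|_B$, and let $i,i'\in B$ be equivalent. Put $k=q_{R+\delta}^m(i)$. By (8), $a(i,k)\le R+2\delta$, and
$$(i|i')_k\ge d(i,k)-d(i,i')\to\infty\qquad(m\to\infty).$$
For large $m$, (A2) gives $a(i',k)\le R+3\delta$. Then $i\prec_{R+3\delta}k$ and $i'\prec_{R+3\delta}k$. By (9), $i$ and $i'$ lie in the same $q$-orbit.

Finally, (8) gives $a(q^{-m}i,i)\le R+5\delta$. For $l\ge m\ge1$ it also gives
$$(q^{-l}i|q^{-m}i)_i=d(q^{-m}i,i)-(q^{-l}i|i)_{q^{-m}i}\ge mM/2 .\qquad∎$$

*Proof of Corollary F.* Let $d(i,k)$ be the distance between the orbit points corresponding to $i$ and $k$, and put $a(i,k)=(i|\xi)_k$. Conditions (A1) and (A2) follow from (2) and (1).

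Suppose the orbit fails to converge to $\xi$ on a set of positive measure. Then $B_0$ has positive measure for some $R$. By Proposition 3, the points $q^{-m}i$ converge to a boundary point $\eta\ne\xi$. Since $q$ has one orbit in each class of $\mathcal R|_B$, the point $\eta$ depends only on the class of $i$.

Thus $\eta$ is an invariant field on the saturation of $B$. It is Borel, being a pointwise limit of Borel sections. Extending it by $\xi$ elsewhere contradicts uniqueness. So almost every orbit converges to $\xi$. ∎

*Proof of Theorem B.* The statement concerns only the path. We may therefore multiply $(\Omega,T)$ by a Bernoulli shift and assume that $T$ is aperiodic as well as ergodic.

A transient cocycle is not tight, so it has a marker $A$ by Proposition 2. The cardinality of $A$ is almost surely constant. For the first assertion it suffices to find a marker such that, almost surely,
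$$\max_{\zeta\in A}(x_n|\zeta)_o\to\infty\qquad(|n|\to\infty). \tag{10}$$

**Two-point markers satisfy (10).** Write $A=\{\xi,\eta\}$, ordered in any measurable way, and put $\sigma(i,j)=\sigma(x_i,x_j)$. This array is stationary up to a sign that does not depend on $i,j$. By (5), the formula $D(i,j)=|\sigma(i,j)|+c$ for $i\ne j$ defines a stationary metric on $\mathbb Z$.

Choose $R$ such that $B=\{(\xi|\eta)_o\le R\}$ has positive measure. For $n\in I_B$ with $n\neq 0$, (6) gives
$$d(o,x_n)\le D(0,n)+(\xi|\eta)_o+R .$$
So transience excludes the second alternative of Lemma 1. Hence
$$|\sigma(0,n)|\to\infty\qquad(|n|\to\infty), \tag{11}$$
and (10) follows from (4).

**One-point markers.** Suppose that $A=\{\xi\}$ and that (10) fails with positive probability. Apply Proposition 3 to the orbit relation of $T$, with
$$d(T^i\omega,T^k\omega)=d(x_i,x_k),\qquad a(T^i\omega,T^k\omega)=(x_i|\xi(\omega))_{x_k}.$$
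Balls are finite by transience, and $B_0$ has positive measure for some $R$. As in the proof of Corollary F, we obtain an equivariant point $\eta\ne\xi$. It is defined almost everywhere by ergodicity. Then $\{\xi,\eta\}$ is a two-point marker, so it satisfies (10).

**The integrable case.** If a one-point marker satisfies (10), there is nothing more to prove. Otherwise take a two-point marker and $\sigma$ as above. By (11), for some $N$ the set
$$B=\big\{\#\{j:|\sigma(0,j)|\le c+1\}\le N\big\}$$
has positive measure. Let each $n$ send unit mass to every $i\in I_B$ with $\sigma(i,n)\sigma(i,n+1)<0$. This rule does not depend on the ordering of $A$, so it is stationary.

By (5) and (6), every recipient $i$ satisfies
$$|\sigma(n,i)|\le|\sigma(i,n+1)-\sigma(i,n)|\le d(x_n,x_{n+1})+c .$$
By (5) and the definition of $B$, at most $N$ indices $i\in I_B$ have $\sigma(n,i)$ in any given unit interval. So $n$ sends at most $N(2d(x_n,x_{n+1})+2c+1)$, which has finite expectation.

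The mass received at $0$ is therefore almost surely finite. On $B$, this means that $\sigma(0,n)$ changes sign only finitely often. By (11) and (4), $x_n$ then converges to $\xi$ or to $\eta$ in each time direction. Convergence is an invariant event, so it holds almost surely.

The last assertion of the theorem follows, using the remark after Lemma 1. ∎

## 4. An invariance principle, and the proof of Theorem A

The hypotheses and the conclusion of Theorem A depend only on the process $(g_n)$. Passing to a factor, we assume in this section that this process generates the $\sigma$-algebra of $\Omega$.

**Lemma 4.**

1. *If the cocycle is not transient, every marker is shared.*
2. *If $A\subset A'$ are markers and $A'$ is $\mathcal F^+$-measurable, then so is $A$. The same holds for $\mathcal F^-$.*

*Proof.* By time reversal it suffices to prove $\mathcal F^+$-measurability in both parts.

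Let $A$ be a marker. For $n\ge0$, let $\mu_n(\omega)\in\operatorname{Prob}(\mathcal K)$ be the conditional law of $A$ given $\mathcal F_n=\sigma(g_k:k\ge-n)$. By martingale convergence, $\mu_n(\omega)\to\delta_{A(\omega)}$ weakly, almost surely.

We have $T^{-n}\mathcal F_n=\mathcal F^+$ and $A=Z_n\,(A\circ T^n)$, and $Z_n$ is $\mathcal F^+$-measurable. Therefore
$$\mu_0(\omega)=Z_n(\omega)_*\,\mu_n(T^n\omega). \tag{12}$$
In both parts we show that $\mu_0=\delta_A$, which means that $A$ is $\mathcal F^+$-measurable.

(1) Put
$$v_n(\omega)=\int\rho_H(C,A(\omega))\,\mu_n(\omega)(dC).$$
Then $v_n\to0$ almost surely. By Egorov's theorem, the convergence is uniform on some set $B$ of positive measure. By (12) and the Lipschitz bound of Section 2.1,
$$v_0(\omega)\le2e^{\varepsilon d(o,x_n)}\,v_n(T^n\omega).$$
By Lemma 1, almost surely $d(o,x_n)$ stays bounded along some sequence $n\to+\infty$ with $T^n\omega\in B$. Hence $v_0=0$.

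(2) The measure $\mu_n(\omega)$ is carried by the nonempty subsets of $A'(\omega)$. This is a finite set that does not depend on $n$. Thus $p_n(\omega)=\mu_n(\omega)(\{A(\omega)\})$ tends to $1$ almost surely. By (12), $p_0=p_n\circ T^n$. So $\mathbb Ep_0=\mathbb Ep_n\to1$, and $p_0=1$. ∎

*Proof of Theorem A.* By Proposition 2 there is a marker. It is not shared, so the cocycle is transient by Lemma 4(1).

By Theorem B, the sets $\Lambda^\pm$ are nonempty and their union has at most two points. They are equivariant, because $x_{n+1}(\omega)=g(\omega)x_n(T\omega)$. Moreover $\Lambda^\pm$ is $\mathcal F^\pm$-measurable. Indeed, for a compatible metric on $\overline X$, relative compactness gives
$$\operatorname{dist}(\zeta,\Lambda^\pm)=\liminf_{n\to\pm\infty}\operatorname{dist}(\zeta,x_n).$$

If $\Lambda^-\cap\Lambda^+$ were nonempty with positive probability, it would be a marker by ergodicity. It would be shared by Lemma 4(2). So $\Lambda^-$ and $\Lambda^+$ are disjoint singletons, and the cocycle is axial. ∎

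## 5. Linear escape: proof of Theorem C

The first part is a coarse version of Kesten's theorem that divergent sums of a stationary sequence grow at least linearly [Ke].

Suppose the cocycle is axial. Take $\xi=\xi^+$ and $\eta=\xi^-$. Then $\sigma(i,j)=\sigma(x_i,x_j)$ is a stationary array. By (1) and (4), $s_n=\sigma(0,n)$ tends to $\pm\infty$ as $n\to\pm\infty$. So for some integer $k\geq1$, the following conditions define a set $B$ of positive measure:

- $\sigma(0,n)\ge c+1$ and $\sigma(-n,0)\ge c+1$ for all $n\ge k$;
- $\sigma(0,n)\ge-k$ for all $n\ge0$.

By (5), for every $i\in I_B$,
$$s_n\ge s_i+1\ \text{ if }n\ge i+k,\qquad s_n\le s_i-1\ \text{ if }n\le i-k. \tag{13}$$

On $B$, let $0=t_0<t_1<\cdots$ be the successive visits to $B$. Then $t_m/m\to1/\mathbb P(B)$. By (5), the sequence $f_m=s_{t_m}-c$ is superadditive over the induced transformation, which is ergodic. Also $f_1\ge-k-c$.

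Kingman's theorem for superadditive sequences requires only that the negative part of $f_1$ be integrable. It gives $f_m/m\to\kappa$ almost surely, for a constant $\kappa\in(-\infty,\infty]$. By (13), $s_{t_{m+k}}\ge s_{t_m}+1$, so $\kappa\ge1/k$.

If $m\geq k$ and $t_m\le n<t_{m+1}$, then (13) gives $s_{t_{m-k}}\le s_n\le s_{t_{m+k+1}}$. Hence
$$s_n/n\to\lambda:=\kappa\,\mathbb P(B)\in(0,\infty]$$
almost everywhere on $B$. By (5) and ergodicity, this holds almost surely.

Put $w_n=(\xi^-|\xi^+)_{x_n}=w_0\circ T^n$. By (6),
$$s_n\le d(o,x_n)\le|s_n|+w_0+w_n+c .$$
By stationarity, $w_n/n\to0$ in probability. By Poincaré recurrence, $w_n$ is almost surely bounded along a subsequence. This proves both limit statements as $n\to+\infty$. Time reversal gives them as $n\to-\infty$. The constant is the same because $d(o,x_n)$ and $d(o,x_{-n})$ have the same law.

In particular, an integrable axial cocycle has positive drift. Conversely, suppose an integrable cocycle has drift $\lambda>0$ and is not axial. By Theorem B, $x_n$ tends to the same point $\xi$ in both time directions.

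Integrability gives $d(x_n,x_{n+1})=o(|n|)$, so $(x_n|x_{n+1})_o/|n|\to\lambda$. Summing $\rho(x_m,x_{m+1})$ along the tail of the path and using (3), we get $(x_n|\xi)_o/|n|\to\lambda$ in both directions. By (2),
$$(x_n|\xi)_o+(o|\xi)_{x_n}\le d(o,x_n)+\delta .$$
The second term has the law of $(x_{-n}|\xi)_o$. Dividing by $n$ and taking limits in probability gives $2\lambda\le\lambda$, a contradiction. ∎

## 6. Proofs of Corollaries D and E

In case (c), a shared marker would be constant, and hence preserved by almost every $g(\omega)$. So Theorem A applies.

In cases (a) and (b), let $G$ be the countable group and replace $X$ by the countable orbit $Go$. The action need not be faithful, since using the $G$-valued increments only enlarges $\mathcal F^\pm$. We must exclude tightness and shared markers.

**Lemma 5.** *If the cocycle is tight, there are equivariant $\mathcal F^\pm$-measurable nonempty random sets $E^\pm\subset X$ and a constant $C$ such that $\operatorname{diam}(E^-\cup E^+)\le C$ almost surely.*

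*Proof.* Choose $R$ with $\mathbb P(d(o,x_n)\le R)\ge3/4$ for all $n$, and put
$$u_N(\omega,x)=\frac1N\#\{0\le n<N:\ d(x,x_n)\le R\}.$$
Along a subsequence, $u_N(\cdot,x)$ converges weakly in $L^2(\mathcal F^+)$ to some $u(\cdot,x)$, for every $x\in X$.

We have $|u_N(\omega,g(\omega)x)-u_N(T\omega,x)|\le1/N$. Taking weak limits on each event $\{g=\gamma\}$ gives $u(\omega,g(\omega)x)=u(T\omega,x)$. Likewise $u(\omega,x)+u(\omega,y)\le1$ whenever $d(x,y)>2R$, and $\mathbb E\,u(\cdot,o)\ge3/4$.

So $E^+=\{x:u(\omega,x)>1/2\}$ is equivariant and has diameter at most $2R$. It is nonempty with positive probability, hence almost surely. Time reversal gives $E^-$. The diameter of $E^-\cup E^+$ is finite and invariant, hence constant. ∎

**Case (a).** We recall the definition of apafi from [BF, Definition 1.3]. Let $\gamma$ be a random element of $G$ of full support, independent of $\omega$, and consider the trajectory $(\gamma Z_n)_{n\in\mathbb Z}$. Let $\mathsf B_+$ and $\mathsf B_-$ be the spaces of ergodic components of the shifts on its forward and backward halves. Apafi says that the joint law on $\mathsf B_-\times\mathsf B_+$ is equivalent to the product of its marginals.

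Let $\phi^\pm$ be equivariant $\mathcal F^\pm$-measurable maps into standard Borel $G$-spaces. Then $\gamma\phi^\pm(\omega)$ is a shift-invariant function of the corresponding half-trajectory, so it factors through $\mathsf B_\pm$. Consequently, if $(\phi^-,\phi^+)$ lies almost surely in a Borel set $Q$ invariant under the diagonal action, then
$$(\phi^-(\omega),\gamma'\phi^+(\omega'))\in Q\quad\text{for all }\gamma'\in G\text{ and almost all }(\omega,\omega'). \tag{14}$$

If the cocycle were tight, (14) applied to $E^\pm$ would give a bounded $G$-orbit. If $A$ were a shared marker, (14) applied to $\phi^\pm=A$ and the diagonal would give a $G$-invariant set of one or two boundary points. Both contradict non-elementarity.

**Case (b).** By finite energy, resetting one coordinate of $(g_n)$ to a given $s\in S$ sends the law of the process to an absolutely continuous law. By iteration, every almost sure property of the process survives when $g_0,\dots,g_{n-1}$ are reset to given letters. This operation does not change $\phi^-(\omega)$ or $\phi^+(T^n\omega)$ when $\phi^\pm$ is $\mathcal F^\pm$-measurable.

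Suppose the cocycle is tight. By Lemma 5, $\operatorname{diam}(E^-(\omega)\cup Z_nE^+(T^n\omega))\le C$. After resetting, the same holds almost surely with any $z\in S^n$ in place of $Z_n$. Choose $R'$ such that each of $E^-$ and $E^+$ lies in the $R'$-ball about $o$ with probability greater than $1/2$. With positive probability both $E^-(\omega)$ and $E^+(T^n\omega)$ lie in this ball. Thus $d(o,zo)\le C+2R'$ for all $n$ and all $z\in S^n$, contrary to the hypothesis.

Suppose $A$ is a shared marker. In the identity $A(\omega)=g_0A(T\omega)$, regard $A(\omega)$ as a function of $(g_k)_{k<0}$ and $A(T\omega)$ as a function of $(g_k)_{k>0}$. Resetting $g_0$ gives $A(\omega)=sA(T\omega)$ almost surely, for every $s\in S$. So the law of $A$ is $G$-invariant.

Averaging the uniform measure on $A$ then gives a $G$-invariant probability measure on $\partial X$. By Poincaré recurrence, a probability measure invariant under a loxodromic element is carried by its two fixed points. This contradicts non-elementarity, and Corollary D is proved. ∎

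*Proof of Corollary E.* We use the hyperbolic models of Petyt, Spriano and Zalloum [PSZ], in the form given in [LB, §3, in particular Propositions 3.8 and 3.9]. For large $L$ there is a $G$-invariant Gromov hyperbolic metric $d_L\le d+1$ on $Y$ with two properties:

- the two given contracting elements are loxodromic for $d_L$, with disjoint pairs of fixed points;
- every sequence converging to a point of the Gromov boundary of $(Y,d_L)$ converges to a point of the visual boundary of $Y$.

Apply Corollary D and Theorem C to the orbit $Gy$ with the metric $d_L$. ∎

## 7. Examples

**Example 1: apafi can fail while Corollary D applies.** Let $G$ be generated by a finite set $S$ with $|S|\ge2$. Suppose some homomorphism $\ell:G\to\mathbb Z$ equals $1$ on $S$. Fix $s_0\in S$ and an irrational $\alpha$, and let $\theta$ be uniform in $\mathbb R/\mathbb Z$. Given $\theta$, choose the $g_n$ independently, with
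$$\mathbb P(g_n=s_0\mid\theta)=\tfrac12+\tfrac14\cos2\pi(\theta+n\alpha),$$
and with the remaining probability shared equally among the other letters.

The process has finite energy. It is ergodic, being a factor of the product of a rotation and a Bernoulli shift. So Corollary D(b) applies to every non-elementary action of $G$ in which the semigroup generated by $S$ has an unbounded orbit. One instance is a braid group on at least four strands, with its Artin generators, acting on the curve graph.

The averages of $\mathbf 1_{\{g_n=s_0\}}e^{-2\pi in\alpha}$ converge to $e^{2\pi i\theta}/8$ over positive times and over negative times. So $\theta$ is determined by the past and also by the future. It is equivariant for the action $\gamma\cdot t=t-\ell(\gamma)\alpha$.

This gives maps from $\mathsf B_-$ and $\mathsf B_+$ to the circle. They agree almost surely under the joint law, and differ almost surely under the product law. The two laws that apafi requires to be equivalent are therefore mutually singular.

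**Example 2: tightness must be excluded in Theorem A.** Give the free group $F(a,b)$ the word metric whose generators are all positive words. The length of a reduced word is then its number of maximal blocks of letters of constant sign. The Gromov product at the identity is within $1$ of the length of the common prefix, so the space is hyperbolic. The elements $ab^{-1}$ and $a^{-1}b$ show that the action is non-elementary.

Independent uniform increments in $\{a,b\}$ have no shared marker, since such a marker would be constant and invariant. Nevertheless $d(o,x_n)\le1$ for all $n$.

**Example 3: the first moment in Theorem B is sharp.** For $0<\alpha<1$, the symmetric $\alpha$-stable random walk on $X=\mathbb R$ is transient and has moments of all orders below $\alpha$. By symmetry and the Hewitt–Savage law, it converges to neither end. Thus $|\Lambda^+|=2$.

**Example 4: the lower limit in Theorem C need not be a limit.** Let $F(a,b)$ act on its usual Cayley tree. Let $U_n$ be independent, identically distributed positive integers with infinite mean, and put $g_n=b^{-U_n}ab^{U_{n+1}}$. Then $Z_n=b^{-U_0}a^nb^{U_n}$. The cocycle is axial with $\lambda=1$, but $\limsup d(o,x_n)/n=\infty$ almost surely by the Borel–Cantelli lemma.

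## References

[Ad] S. Adams, *Indecomposability of equivalence relations generated by word hyperbolic groups*, Topology 33 (1994).

[Ar] L. Arnold, *Random Dynamical Systems*, Springer, 1998.

[AV] A. Avila and M. Viana, *Extremal Lyapunov exponents: an invariance principle and applications*, Invent. Math. 181 (2010).

[BCFS] U. Bader, P.-E. Caprace, A. Furman and A. Sisto, *Hyperbolic actions of higher-rank lattices in rank-one factors*, preprint, 2022.

[BF] U. Bader and A. Furman, *Lyapunov spectrum via boundary theory I – framework*, arXiv:2504.09731.

[BLPS] I. Benjamini, R. Lyons, Y. Peres and O. Schramm, *Group-invariant percolation on graphs*, Geom. Funct. Anal. 9 (1999).

[Bo] L. Bowen, *Equivalence relations that act on bundles of hyperbolic spaces*, arXiv:1506.02727.

[Br] S. Brofferio, *How a centred random walk on the affine group goes to infinity*, Ann. Inst. H. Poincaré Probab. Statist. 39 (2003).

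[DSU] T. Das, D. Simmons and M. Urbański, *Geometry and Dynamics in Gromov Hyperbolic Metric Spaces*, AMS, 2017.

[Go] S. Gouëzel, *Exponential bounds for random walks on hyperbolic spaces without moment conditions*, Tunis. J. Math. 4 (2022).

[Hu] T. Hutchcroft, *Percolation on hyperbolic graphs*, Geom. Funct. Anal. 29 (2019).

[K1] V. Kaimanovich, *The Poisson formula for groups with hyperbolic properties*, Ann. of Math. 152 (2000).

[K2] V. Kaimanovich, *Boundary amenability of hyperbolic spaces*, Contemp. Math. 347 (2004).

[KM] A. Karlsson and G. Margulis, *A multiplicative ergodic theorem and nonpositively curved spaces*, Comm. Math. Phys. 208 (1999).

[Ke] H. Kesten, *Sums of stationary sequences cannot grow slower than linearly*, Proc. Amer. Math. Soc. 49 (1975).

[LB] C. Le Bars, *Ergodic cocycles in hyperbolic and Hadamard spaces*, arXiv preprint, September 2025.

[Le] F. Ledrappier, *Positivity of the exponent for stationary sequences of matrices*, Lecture Notes in Math. 1186 (1986). See also his survey *Invariance Principle and dynamics*, arXiv:2602.21131.

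[MT] J. Maher and G. Tiozzo, *Random walks on weakly hyperbolic groups*, J. Reine Angew. Math. 742 (2018).

[PSZ] H. Petyt, D. Spriano and A. Zalloum, *Hyperbolic models for CAT(0) spaces*, Adv. Math. 450 (2024).

[Vä] J. Väisälä, *Gromov hyperbolic spaces*, Expo. Math. 23 (2005).
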